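\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{\bf Definition}[section]
\newtheorem{lemm}[defi]{\bf Lemma}
\newtheorem{theo}[defi]{\bf Theorem}
\newtheorem{prop}[defi]{\bf Proposition}
\newtheorem{claim}{\bf Claim}
\theoremstyle{remark}
\newtheorem{rema}[defi]{\bf Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hrd}{H^{rd}}
\newcommand{\Hdr}{H_{dR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
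\newcommand{\claimpf}{\noindent{\em Proof.} --- }
\newcommand{\qd}[1]{\hfill #1 $\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm \roman{enumi})}}
\numberwithin{equation}{section}

\title[Exponential Gau\ss-Manin systems]{An elementary proof of the integral
representation theorem for exponential Gau\ss-Manin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be regular functions on a smooth affine complex variety $U$.
Hien and Roucairol proved that the holomorphic solutions of
$\mathcal{H}^kf_+(\cO_Ue^g)$ are the periods of flat families of rapid decay
cycles. We give a proof without asymptotic analysis, Verdier duality or
stratified isotopy. Near a point at infinity, a torus action reduces the twisted
de Rham complex to one operator in one variable. By Hankel's formula, the local
period matrix is then a Vandermonde matrix up to non-zero factors.
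\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth affine complex variety $U$ of dimension $n$ and regular functions
$f,g$ on $U$. The connection $\nabla=d+dg\wedge$ makes $\cO_U$ a holonomic
$\cD_U$-module $\cO_Ue^g$. The {\em exponential Gau\ss-Manin systems} of $(f,g)$
are the holonomic $\cD_{\Af^1}$-modules
$$
\cG^k:=\mathcal{H}^kf_+(\cO_Ue^g).
$$
Away from a finite set $\Sigma_1$ all of them are vector bundles with
connection. Their sections are then represented by relative forms $\omega$ of
degree $k+n-1$ along the fibres $U_t=f^{-1}(t)$.

For $g=0$ one solves these systems by integrating over compact cycles
(see \cite{Ph1}), and Pham treated Fourier-Laplace transforms by means of
unbounded cycles \cite{Ph2}. Hien and Roucairol \cite{HR} settled the general
case. They use the {\em rapid decay homology} of Bloch and Esnault \cite{BE} and
Hien \cite{H07}, whose cycles $c_t$ may go to infinity provided that $e^g$
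decays rapidly on them. These groups form local systems $\wt{\Hrd_p}$, and the
solutions are the integrals
\begin{equation}\label{eq:intro}
t\longmapsto\int_{c_t}e^g\,\omega|_{U_t}.
\end{equation}

To state the result, choose a smooth projective compactification $X$ of $U$ such
that $D=X\sm U$ has normal crossings and $f,g$ extend to morphisms
$F,G:X\to\PP^1$. Let $D^{(r)}$ be the smooth locus where exactly $r$ branches of
$D$ meet, so that $D^{(0)}=U$. Let $\Sigma_D\subset\C$ be the set of critical
values of the maps $F|_{D^{(r)}}$. It is finite by generic smoothness. Let
$\Sigma$ be any finite set containing $\Sigma_1\cup\Sigma_D$.

\begin{theo}[Hien-Roucairol]\label{thm:intro}
For every open $V\subset\C\sm\Sigma$, the integrals \eqref{eq:intro} define an
isomorphism from the space of flat sections of $\wt{\Hrd_{k+n-1}}$ over $V$ onto
the space of holomorphic solutions of $\cG^k$ on $V$.
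\end{theo}

This contains \cite[Theorem 3.7]{HR}; the exceptional sets and the flat
structures are compared in Remarks \ref{rem:sigma} and \ref{rem:flat}. The
algebraic independence of $f$ and $g$ assumed there is not needed.

The main difficulty is the duality between de Rham cohomology and rapid decay
homology on one fibre. In \cite{HR} it is proved on the real blow-up of the
compactified fibre. That proof uses existence theorems for systems of partial
differential equations on polysectors, with flat and with moderate coefficients,
a comparison of the moderate and the meromorphic de Rham complexes, currents of
rapid decay, and Poincar\'e-Verdier duality. Hien extended the method to all flat
connections \cite{H09}. The treatment by Fres\'an and Jossen \cite{FJ} also rests
on a Poincar\'e lemma with growth conditions on the real blow-up. Earlier, Dimca
and Saito \cite{DS} and Sabbah \cite{S96} had described twisted de Rham
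cohomology topologically by the theory of holonomic $\cD$-modules.

We work on whole polydiscs instead of polysectors. There forms are Laurent
series, and both sides of the pairing can be computed by hand. No equation is
solved on a sector, and no duality theorem is quoted. The real blow-up serves only
as the space in which the chains of \cite{HR} lie. The external inputs to the
duality are GAGA, Hankel's formula for $1/\Gamma$, and basic facts on singular
homology and sheaf cohomology. To move cycles with $t$ we use the flow of smooth
vector fields, where \cite{HR} uses Whitney stratifications and rugose vector
fields.

Several ideas are borrowed. The plan is that of Grothendieck's comparison theorem
\cite{Gr}, and where $g$ has no pole our local computation is the lemma of Hodge
and Atiyah \cite{HA} used there. The closest earlier argument is Hien's proof for
rank one connections on surfaces \cite{H05}. It already localizes to bidiscs by
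means of rapid decay cochains, and then studies forms with essential
singularities, stratum by stratum. The reduction of a monomial to one variable
is familiar from computations of nearby and vanishing cycles (see \cite{St} and
the proof of \cite[Lemma 3.15]{S10}), and the duality on curves is in \cite{BE}.
The relation of rapid decay homology to homology relative to $\{\re g\ll0\}$ is
the subject of \cite{MH}. Our contribution is the explicit local evaluation of
the pairing in every dimension (Claims \ref{cl:dR}--\ref{cl:per}) and the short
proof that results from it.

\section{The period pairing}

This section concerns a single fibre. Let $Y$ be a smooth projective variety of
dimension $d$, possibly disconnected. Let $E\subset Y$ be a normal crossing
divisor with affine complement $Y^\circ$, and $g:Y\to\PP^1$ a morphism which is
finite-valued on $Y^\circ$. We write $\Hdr^p(Y^\circ,e^g)$ for the cohomology of
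$\nabla=d+dg\wedge$ on the algebraic forms on $Y^\circ$, and $\Omega^p(*E)$ for
the analytic sheaf of meromorphic $p$-forms on $Y$ with poles along $E$.

\subsection{Definition}

Let $\pi:\wt Y\to Y$ be the real oriented blow-up along $E$. Where
$E=\{x_1\cdots x_r=0\}$, it replaces $x_1,\dots,x_r$ by their polar coordinates.
It is a compact manifold with corners, with interior $Y^\circ$ and boundary
$\wt E=\pi^{-1}(E)$. Let $\rho$ be the norm of the canonical section of
$\cO_Y(E)$ for a smooth hermitian metric. Locally $\rho$ is $|x_1\cdots x_r|$
times a positive smooth function, so it is smooth on $\wt Y$.

\begin{defi}\label{def:rd}
A continuous map $\sigma$ from a compact space to $\wt Y$ has {\bf rapid decay}
if $|e^g|=O(\rho^N)$ on $\operatorname{image}(\sigma)\sm\wt E$ for every $N$. For
$W\subset Y$ open, $C_\bullet(W)$ is the complex of $\C$-linear combinations of
piecewise smooth rapid decay simplices in $\pi^{-1}(W)$, modulo the simplices
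contained in $\wt E$. Its homology is denoted by $\Hrd_p(W)$. For $W=Y$ it is the
{\bf rapid decay homology} $\Hrd_p(Y^\circ,e^{-g})$.
\end{defi}

These are the chains of \cite[Definition 2.1]{HR}. There they are sheafified, and
the pairing is defined on the homology of global sections. This gives the same
groups: $\wt Y$ is compact, so a global section becomes a finite chain after
finitely many barycentric subdivisions.

Subdivision and its homotopy to the identity do not enlarge images, so they act
on $C_\bullet(W)$. As usual, homology can therefore be computed with small
simplices. Here is a first application. For $R\ge0$ put
$$
L_R:=\{x\in Y^\circ\mid\re g(x)<-R\},
$$
and let $C^R_\bullet(W)\subset C_\bullet(W)$ be spanned by the simplices lying in
$L_R\cup\wt E$. If $\sigma$ has rapid decay, then $\rho\circ\sigma$ has a
positive lower bound on $\sigma^{-1}(Y^\circ\sm L_R)$, so this set is closed.
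Hence $\sigma^{-1}(Y^\circ)$ and $\sigma^{-1}(L_R\cup\wt E)$ form an open cover of
the simplex. Simplices in $Y^\circ$ always have rapid decay, so subdivision gives
\begin{equation}\label{eq:exc}
H_p\big(C_\bullet(W)/C^R_\bullet(W)\big)=H_p(W\sm E,\,W\cap L_R;\C).
\end{equation}

\begin{lemm}\label{lem:smooth}
Let $Z$ be a compact convex body in a real vector space,
$\sigma:Z\to\pi^{-1}(W)$ a smooth map of rapid decay, and
$\omega\in\Gamma(W,\Omega^p(*E))$. Then $\sigma^*(e^g\omega)$, extended by zero,
is smooth on $Z$ and vanishes to infinite order on $\sigma^{-1}(\wt E)$.
\end{lemm}

\begin{proof}
In polar coordinates, $g$ and the coefficients of $\omega$ are smooth functions
divided by powers of $\rho$. Off $\sigma^{-1}(\wt E)$, each derivative of each
coefficient of $\sigma^*(e^g\omega)$ is therefore $O(|e^g|\rho^{-M})$ for some
$M$, hence $O(\rho^N)$ for all $N$. As $\rho\circ\sigma$ is Lipschitz, it is at
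most a constant times the distance to $\sigma^{-1}(\wt E)$. The assertion
follows.
\end{proof}

The ordinary Stokes formula now gives
$\int_ce^g\nabla\eta=\int_{\partial c}e^g\eta$. With
$Q^\bullet(W):=\Hom(C_\bullet(W),\C)$ we obtain a morphism of complexes
\begin{equation}\label{eq:int}
\big(\Gamma(W,\Omega^\bullet(*E)),\nabla\big)\longrightarrow Q^\bullet(W),
\qquad\omega\longmapsto\Big(c\mapsto\int_ce^g\omega\Big),
\end{equation}
compatible with restriction. For $W=Y$ it yields the {\bf period pairing}
\begin{equation}\label{eq:pair}
\Hdr^p(Y^\circ,e^g)\times\Hrd_p(Y^\circ,e^{-g})\longrightarrow\C.
\end{equation}

\subsection{Duality}

\begin{theo}\label{thm:dual}
Both spaces in \eqref{eq:pair} have finite dimension, and the pairing is perfect.
\end{theo}

\begin{proof}
Every point of $Y$ is the centre of arbitrarily small polydiscs
$W=\{|x_i|<\varepsilon\}$ in which $E=\{x_1\cdots x_r=0\}$, with $r\ge0$, and
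either
\begin{itemize}
\item[(a)] $g$ is holomorphic on $W$, or
\item[(b)] $g=x^{-m}$ with $m\in\N^r$ and $m_1>0$.
\end{itemize}
Indeed, near a pole $1/g$ is holomorphic and vanishes only on $E$. So it is a
monomial times a unit, and a root of the unit can be absorbed into $x_1$.

We first show that \eqref{eq:int} is a quasi-isomorphism for such $W$. In case
(a), multiplication by the unit $e^g$ turns $\nabla$ into $d$, and $g$ has the
same rapid decay simplices as the function $0$. So we may assume $g=0$. We then
put $m=0$ and $y_j=x_j$ for $j\le r$. In case (b), write $m=q\mu$ with $q\ge1$ and
$\mu\in\N^r$ primitive, and complete $\mu$ to a basis of $\Z^r$. Let
$z=x^\mu,y_1,\dots,y_{r-1}$ be the corresponding Laurent monomials, so that
$g=z^{-q}$. Put $\lambda_J=\bigwedge_{j\in J}dy_j/y_j$ and consider the
$\nabla$-closed forms
\begin{equation}\label{eq:forms}
\text{(a)}\quad\lambda_J,\qquad\qquad
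\text{(b)}\quad z^a\frac{dz}{z}\wedge\lambda_J\quad(0\le a<q).
\end{equation}

\begin{claim}\label{cl:dR}
The forms \eqref{eq:forms} span the cohomology of $\Gamma(W,\Omega^\bullet(*E))$.
\end{claim}
\claimpf Expand forms into terms $x^\alpha\,dx_I/x_I$ with $\alpha\in\Z^d$ and
$I\subset\{1,\dots,d\}$, and call $\alpha$ the weight of such a term. View $m$ as
an element of $\Z^d$. If $b\in\Z^d$ and $b\cdot m=0$, the vector field
$\xi=\sum b_ix_i\partial_{x_i}$ kills $g$. By Cartan's formula,
$$
\nabla\iota_\xi+\iota_\xi\nabla=\operatorname{Lie}_\xi,
$$
and this operator multiplies terms of weight $\alpha$ by $b\cdot\alpha$. The
contraction $\iota_\xi$ preserves weights, and $\nabla$ shifts them by $0$ or
$-m$. So the complex is the direct sum of its parts with $b\cdot\alpha=0$ and with
$b\cdot\alpha\ne0$. On the second part $\operatorname{Lie}_\xi$ is null-homotopic.
It is also bijective there, because dividing coefficients by non-zero integers
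preserves convergence. The second part is therefore acyclic.

Apply this successively to a basis of $m^\perp\cap\Z^d$. Only the weights
$\alpha\in\Q m\cap\Z^d$ remain. For these, $\alpha_i=0$ when $i>r$, and
$I\subset\{1,\dots,r\}$ since there are no poles outside $E$. In case (a) we are
left with the span of the $\lambda_J$, as required.

In case (b) the remaining weights are those in $\Z\mu$. Let $K$ be the space of
Laurent series in $z$ with finite principal part that converge for
$0<|z|<\delta:=\varepsilon^{\mu_1+\dots+\mu_r}$. The remaining complex is
$$
\bigoplus_J\Big(K\,\lambda_J\stackrel{P}{\longrightarrow}
K\,\frac{dz}{z}\wedge\lambda_J\Big),
\qquad P(z^\nu)=\nu z^\nu-qz^{\nu-q}.
$$
The operator $P=z\partial_z-qz^{-q}$ is injective, since $\exp(-z^{-q})\notin K$.
We must show that $1,z,\dots,z^{q-1}$ span its cokernel. Given
$v=\sum v_\nu z^\nu\in K$, put
$$
u_\nu:=\frac1\nu\sum_{l\ge0}
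\frac{v_{\nu+lq}}{(\nu/q+1)(\nu/q+2)\cdots(\nu/q+l)}\qquad(\nu\ge1).
$$
For each $0<s<\delta$ there is a bound $|v_\nu|\le Cs^{-\nu}$. The denominator is
at least $l!$, so $|u_\nu|\le C\exp(s^{-q})s^{-\nu}$. Thus
$u=\sum_{\nu\ge1}u_\nu z^\nu$ lies in $K$. Moreover $\nu u_\nu-qu_{\nu+q}=v_\nu$
for $\nu\ge1$, so $v-Pu$ is a polynomial in $z^{-1}$. Modulo the image of $P$ we
have $z^\nu\equiv(\nu/q+1)z^{\nu+q}$, which moves each of its terms into the range
$0\le\nu<q$.
\qd{Claim 1}

\begin{claim}\label{cl:rd}
The dimension of $\Hrd_p(W)$ is the number of forms of degree $p$ in
\eqref{eq:forms}.
\end{claim}
\claimpf We show that $C^R_\bullet(W)$ is acyclic for all $R\ge0$. If $g=0$, it
is zero. In case (b) use the homotopy
$$
h_\tau(x)=(\tau x_1,x_2,\dots,x_d),\qquad0\le\tau\le1.
$$
In polar coordinates it is smooth on $[0,1]\times\pi^{-1}(W)$. It preserves
$\wt E$, and $h_0$ maps into $\wt E$. Since $g\circ h_\tau=\tau^{-m_1}g$, it also
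preserves $L_R\cup\wt E$. Let $\sigma$ be a rapid decay simplex in
$L_R\cup\wt E$. On $\operatorname{image}(\sigma)\sm\wt E$ the function $\re g$ is
negative and tends to $-\infty$ at $\wt E$, so $\re g\le-\kappa$ for some
$\kappa>0$. For $x$ in this set and $\tau>0$ we get
$$
|e^{g(h_\tau x)}|\le|e^{g(x)}|^{1/2}\,e^{-\kappa/(2\tau)}
=O\big(\rho(x)^N\tau^N\big)=O\big(\rho(h_\tau x)^N\big).
$$
So the prism over $\sigma$ has rapid decay, and the prism operator contracts
$C^R_\bullet(W)$.

Now \eqref{eq:exc} with $R=0$ gives $\Hrd_p(W)=H_p(W\sm E,W\cap L_0;\C)$. In
case (a) this is the homology of $(S^1)^r$, of dimension $\binom rp$. In case (b),
use the arguments of $z,y_1,\dots,y_{r-1}$ as angular coordinates. Up to a
contractible factor the pair is
$$
(S^1,\ q\text{ disjoint open arcs})\times(S^1)^{r-1},
$$
whose homology in degree $p$ has dimension $q\binom{r-1}{p-1}$.
\qd{Claim 2}

\begin{claim}\label{cl:per}
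The forms of degree $p$ in \eqref{eq:forms} define linearly independent
functionals on $\Hrd_p(W)$.
\end{claim}
\claimpf The group $(S^1)^r$ acts on $\pi^{-1}(W)$ by rotating $x_1,\dots,x_r$.
Let $T_J$ be the subtorus fixing the $y_j$ with $j\notin J$, and also $z$ in case
(b). If $|J'|=|J|$, the integral of $\lambda_{J'}$ over an orbit of $T_J$ in
$W\sm E$ is $(2\pi\ii)^{|J|}\delta_{JJ'}$. This settles case (a).

In case (b), let $H$ be the Hankel contour in the $w$-plane. It comes from
$-\infty$ along the real axis, runs once counterclockwise around a large circle,
and returns to $-\infty$. Hankel's formula states that
$\int_He^ww^{-s}\,dw=2\pi\ii/\Gamma(s)$, where $|\arg w|\le\pi$.

Fix $x_2=\dots=x_d=\varepsilon/2$ and solve $g(x)=w$ for $x_1$ along $H$. The
branches differ by $m_1$-th roots of unity, and $m_1=q\mu_1$. So we obtain paths
$\gamma_0,\dots,\gamma_{q-1}$ on which
$$
z=\zeta^jw^{-1/q},\qquad\zeta=e^{2\pi\ii/q}.
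$$
They lie over $W$ if the circle is large. Each consists of two radial segments
and an arc in the $x_1$-disc, has its ends on $\wt E$, and has rapid decay. The
torus $T_J$ preserves $g$ and all $|x_i|$, so sweeping $\gamma_j$ by $T_J$ gives a
rapid decay cycle $\gamma_j\times T_J$. On it $z$ depends only on $w$. For
$|J'|=|J|$, Fubini's theorem and Hankel's formula give
$$
\int_{\gamma_j\times T_J}e^gz^a\frac{dz}{z}\wedge\lambda_{J'}
=-\frac{(2\pi\ii)^{|J|+1}}{q\,\Gamma(1+a/q)}\;\zeta^{ja}\,\delta_{JJ'}.
$$
The Vandermonde matrix $(\zeta^{ja})_{0\le j,a<q}$ is invertible, and the claim
follows.
\qd{Claim 3}

By these three claims, \eqref{eq:int} sends a spanning family of the $p$-th
cohomology to a basis of $H^p(Q^\bullet(W))=\Hrd_p(W)^*$. It is therefore a
quasi-isomorphism on each of our polydiscs. Let $\cQ^\bullet$ be the complex of
sheaves on $Y$ associated with $Q^\bullet$. Passing to stalks, we see that
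\begin{equation}\label{eq:qis}
(\Omega^\bullet(*E),\nabla)\longrightarrow\cQ^\bullet
\end{equation}
is a quasi-isomorphism. The next step is the same as in the sheaf-theoretic proof
of de Rham's theorem (cf.~\cite[Chapter 5]{Wa}).

\begin{claim}\label{cl:glob}
The sheaves $\cQ^p$ are fine, and $Q^\bullet(Y)\to\Gamma(Y,\cQ^\bullet)$ is a
quasi-isomorphism.
\end{claim}
\claimpf A cochain is an arbitrary function on the rapid decay simplices not
contained in $\wt E$. Given a finite open cover $(W_i)$ of $Y$, partition $Y$ into
sets $Y_i$ with $\overline{Y_i}\subset W_i$. Let $\chi_i(\sigma)$ be $1$ if the
first vertex of $\sigma$ lies over $Y_i$, and $0$ otherwise. Multiplication by the
$\chi_i$ is a partition of unity on $\cQ^p$, so $\cQ^p$ is fine.

A global section of $\cQ^p$ is represented by cochains $\theta_i\in Q^p(W_i)$ on
some finite cover. Extend each $\theta_i$ by zero to the remaining simplices. The
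global cochain $\sum\chi_i\theta_i$ then represents the section, so our map is
surjective. Its kernel consists of the cochains that vanish on all simplices
subordinate to some open cover. For a fixed cover these cochains form an acyclic
complex, by subdivision. The kernel is the filtered union of these complexes, so
it is acyclic too.
\qd{Claim 4}

By GAGA \cite{Se}, a coherent algebraic sheaf on $Y$ has the same cohomology as
its analytification. Cohomology on the compact space $Y^{\an}$ commutes with
filtered direct limits. Hence, as in \cite{Gr},
$$
H^i(Y^{\an},\Omega^p(*E))=\varinjlim_NH^i(Y,\Omega_Y^p(NE))
=H^i(Y^\circ,\Omega^p_{Y^\circ}).
$$
Since $Y^\circ$ is affine, this vanishes for $i>0$. For $i=0$ it is the space of
algebraic $p$-forms on $Y^\circ$. Thus \eqref{eq:qis} is a quasi-isomorphism of
bounded below complexes of acyclic sheaves, and it remains one on global sections.
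By Claim \ref{cl:glob}, integration is an isomorphism
$$
\Hdr^p(Y^\circ,e^g)\stackrel{\sim}{\longrightarrow}\Hrd_p(Y^\circ,e^{-g})^*.
$$
The left side has at most countable dimension, while the dual of an infinite
dimensional space has uncountable dimension. So both spaces are finite
dimensional.
\end{proof}

\section{Solutions of exponential Gau\ss-Manin systems}

We return to the notation of the introduction, and put $S=\Af^1\sm\Sigma$ and
$p=k+n-1$. A point or subset of $\C$ used as a subscript denotes the part of a
space lying over it. Let $\wt X$, $\wt D$ and $\rho$ be attached to $(X,D)$ as in
Section 2.

By the definition of $\Sigma_D$, every point of $X_S$ has local coordinates
$(t,x_1,\dots,x_{n-1})$ with
\begin{equation}\label{eq:chart}
F=t,\qquad D=\{x_1\cdots x_r=0\}.
\end{equation}
Hence Section 2 applies to $(X_t,D_t,G|_{X_t})$ for $t\in S$, and $\wt X_t$ is the
real blow-up of $X_t$.

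\subsection{The connection and its fibres}

Let $M^\bullet$ be the complex of relative algebraic forms on $U_S$ over $S$, with
differential $\nabla$. The following description is standard
(cf.~\cite[Proposition 1.4]{DMSS}). We include the argument.

\begin{prop}\label{prop:GM}
We have $\cG^k(S)=H^p(M^\bullet)$. If a class is represented by a form $\omega$ on
$U_S$ with $\nabla\omega=df\wedge\eta$, then $\partial_t[\omega]=[\eta]$.
Restriction of forms identifies the fibre of $\cG^k$ at $t_0\in S$ with
$\Hdr^p(U_{t_0},e^g)$.
\end{prop}

\begin{proof}
Factor $f$ through its graph. By the definition of the direct image, $\cG^k(S)$ is
then the $k$-th cohomology of $\Gamma(U_S,\Omega_U^{\bullet+n})[\partial_t]$ with
differential $\nabla-\partial_t\,df\wedge$. The form $df$ has no zero on the
affine variety $U_S$, so the Koszul complex of $df\wedge$ is exact. Filtering by
the degree in $\partial_t$ minus the degree of the form shows that the subcomplex
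$df\wedge\Gamma(U_S,\Omega_U^{\bullet+n-1})\cong M^{\bullet+n-1}$ has the same
cohomology. In this cohomology
$\partial_t[df\wedge\omega]=[\nabla\omega]=[df\wedge\eta]$.

Multiplication by $t-t_0$ is injective on $M^\bullet$, and its cokernel is the
twisted de Rham complex of $U_{t_0}$. It is also injective on the locally free
module $H^{p+1}(M^\bullet)$. The long exact sequence gives the last assertion.
\end{proof}

\subsection{Families of rapid decay cycles}

\begin{lemm}\label{lem:triv}
For $t_0\in S$ there are a disc $B$ centred at $t_0$ with $\overline B\subset S$,
a number $R_0$, and diffeomorphisms $\phi_t:\wt X_{t_0}\to\wt X_t$ depending
smoothly on $t\in\overline B$, such that $\phi_{t_0}=\mathrm{id}$ and, for
$x\in U_{t_0}$,
\begin{enumerate}
\item $g(\phi_tx)=g(x)$ whenever one of the two has modulus greater than $R_0$;
\item $\log\rho(\phi_tx)-\log\rho(x)$ is bounded, uniformly in $x$ and $t$.
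\end{enumerate}
\end{lemm}

\begin{proof}
Cover $X_{t_0}$ by finitely many small charts \eqref{eq:chart}. After absorbing a
unit into one of the $x_i$ as before, we may assume that in each chart either
$|g|\le R_0$ or $g=x^{-m}$. As $F$ is proper, the charts cover all nearby fibres.

In each chart the fields $\partial/\partial\re t$ and $\partial/\partial\im t$
lift to $\wt X$ and are tangent to all boundary faces. They kill $g$ where
$|g|>R_0$. They also kill $|x_1\cdots x_r|$, so the derivatives of $\log\rho$
along them extend smoothly to the boundary. A partition of unity gives fields
$\xi_1,\xi_2$ near $\wt X_{t_0}$ which have the same properties and project to
$\partial/\partial\re t$ and $\partial/\partial\im t$. As in Ehresmann's theorem,
let $\phi_t$ be the time one flow of $\re(t-t_0)\,\xi_1+\im(t-t_0)\,\xi_2$. It
exists for $t$ near $t_0$ by properness. Both assertions follow by integrating
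along flow lines.
\end{proof}

By i), $g\circ\phi_t-g$ is bounded by $2R_0$. Together with ii), this shows that
$\phi_t$ and $\phi_t^{-1}$ preserve rapid decay, with constants independent of
$t$. In particular $\phi_t$ induces an isomorphism of rapid decay homology groups.

\begin{defi}
A family of classes $c_t\in\Hrd_p(U_t,e^{-g})$, indexed by an open subset of $S$,
is {\bf flat} if locally $c_t=[\phi_tc]$ for some $\phi$ as in Lemma
\ref{lem:triv} and a fixed rapid decay cycle $c$. The sheaf of flat families is
denoted by $\wt{\Hrd_p}$.
\end{defi}

The next proof also shows that flatness can be tested with any one choice of
$\phi$.

\subsection{Holomorphic solutions}

A holomorphic solution of $\cG^k$ on an open set $V\subset S$ is a
$\cD^{\an}$-linear morphism $(\cG^k)^{\an}|_V\to\cO^{\an}_V$. The module
$\cG^k(S)$ is free of finite rank over the principal ideal domain $\cO(S)$. So a
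solution is the same as a $\cD^{\an}(V)$-linear map
$(\cG^k)^{\an}(V)\to\cO^{\an}(V)$, or as an $\cO(S)$-linear map
$\cG^k(S)\to\cO^{\an}(V)$ commuting with $\partial_t$. The precise form of Theorem
\ref{thm:intro} is the following.

\begin{theo}\label{thm:sol}
The sheaf $\wt{\Hrd_p}$ is a local system on $S$ with stalks
$\Hrd_p(U_t,e^{-g})$. For every open $V\subset S$, the formula
$$
\Psi\big((c_t)\big)\big(a\otimes[\omega]\big)(t)
=a(t)\int_{c_t}e^g\,\omega|_{U_t}
\qquad\big(a\in\cO^{\an}(V),\ [\omega]\in\cG^k(S)\big)
$$
defines an isomorphism
$$
\Psi:\wt{\Hrd_p}(V)\stackrel{\sim}{\longrightarrow}
\Hom_{\cD^{\an}(V)}\big((\cG^k)^{\an}(V),\cO^{\an}(V)\big).
$$
\end{theo}

\begin{proof}
Take $t_0$, $B$ and $\phi$ as in Lemma \ref{lem:triv}.

i) {\em Periods are solutions.} Let $c$ be a rapid decay $p$-cycle in
$\wt X_{t_0}$. For an algebraic $p$-form $\omega$ on $U_S$ put
$I_\omega(t)=\int_{\phi_tc}e^g\omega$. For each simplex $\sigma$ of $c$, the map
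$$
\Delta^p\times\overline B\longrightarrow\wt X,\qquad
(s,t)\longmapsto\phi_t(\sigma(s)),
$$
has rapid decay. By Lemma \ref{lem:smooth}, applied to $(X,D,G)$, the pull-back of
$e^g\omega$ is smooth on each smooth piece of this map. In particular $I_\omega$
is continuous.

Suppose that $\nabla\omega=df\wedge\eta$, that is,
$d(e^g\omega)=df\wedge e^g\eta$. Apply Stokes' formula to the chain swept out by
$\phi_tc$ over a segment $[t_1,t_2]\subset B$. Its lateral boundary lies in
$\wt D$ and contributes nothing. By Fubini's theorem,
$$
I_\omega(t_2)-I_\omega(t_1)=\int_{t_1}^{t_2}I_\eta(t)\,dt.
$$
Since $I_\eta$ is continuous, $I_\omega$ is holomorphic with derivative $I_\eta$.
The value $I_\omega(t)$ depends only on the class of $\omega|_{U_t}$. By
Proposition \ref{prop:GM}, $[\omega]\mapsto I_\omega$ is therefore a solution on
$B$.

ii) {\em Solutions are periods.} Let $u$ be a solution on $B$. Its value at $t$ is
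a linear form on the fibre $\Hdr^p(U_t,e^g)$. By Theorem \ref{thm:dual}, this
form is integration over a unique class $c_t\in\Hrd_p(U_t,e^{-g})$. Let $c$ be a
cycle representing $c_{t_0}$. By i), the periods of $\phi_tc$ form a solution with
the same value as $u$ at $t_0$. By uniqueness for linear differential equations,
the two solutions agree on $B$. Hence $c_t=[\phi_tc]$ for all $t\in B$.

iii) {\em Conclusion.} Being a solution is a local condition. By i) and ii), a
family of classes over any open $V\subset S$ is flat if and only if its periods
form a solution, and every solution comes from exactly one family. So $\Psi$ is a
linear bijection. Over $B$ the flat families are exactly the $[\phi_tc]$, for any
choice of $\phi$. Thus $\wt{\Hrd_p}$ is a local system with the stated stalks.
\end{proof}

We close by checking that the exceptional set and the flat structure of \cite{HR}
are covered by this theorem.

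\begin{rema}\label{rem:sigma}
The exceptional set in \cite[Theorem 3.7]{HR} is $\Sigma_1\cup\Sigma_2$, where
$\Sigma_2$ is defined in the proof of \cite[Lemma 3.6]{HR}. By that definition,
over $\C\sm\Sigma_2$ the map $F$ is submersive on the strata of a Whitney
stratification of $X$ in which $D$ is a union of strata. Let $x\in D^{(r)}$. Each
branch of $D$ at $x$ has a dense subset lying in strata that are open in $D$. By
Whitney's condition (a), the tangent space at $x$ of the stratum through $x$ is
contained in that of every branch, hence in $T_xD^{(r)}$. So $F|_{D^{(r)}}$ is
submersive over $\C\sm\Sigma_2$. Thus $\Sigma_D\subset\Sigma_2$, and we may take
$\Sigma=\Sigma_1\cup\Sigma_2$.
\end{rema}

\begin{rema}\label{rem:flat}
In \cite{HR}, classes are transported by a topological trivialization $\psi_t$
which preserves $U$, and preserves $g$ where $|g|$ is large. This gives the same
transport as $\phi_t$, for the following reason.

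In the setting of Section 2, a rapid decay class is determined by its images in
$H_p(Y^\circ,L_R;\C)$ for large $R$. To see this, let
$Q_\infty^\bullet(W)\subset Q^\bullet(W)$ consist of the cochains vanishing on
$C^R_\bullet(W)$ for some $R$. On a polydisc where $g$ is bounded,
$C^R_\bullet(W)=0$ for large $R$. On a polydisc of type (b) it is acyclic, by the
proof of Claim \ref{cl:rd}. So the inclusion is a quasi-isomorphism on stalks.
Claim \ref{cl:glob} holds for $Q^\bullet_\infty$ with the same proof, so
$Q^\bullet_\infty(Y)\to Q^\bullet(Y)$ is a quasi-isomorphism. By \eqref{eq:exc},
every linear form on $\Hrd_p(Y^\circ,e^{-g})$ thus factors through
$H_p(Y^\circ,L_R;\C)$ for all large $R$, which proves the assertion.

Now let $B$ be small and $R$ large, and take all pairs relative to
$\{\re g<-R\}$. By Lemma \ref{lem:triv}, the inclusion $U_t\subset U_B$ is a
homotopy equivalence of pairs. Both $\phi_t$ and $\psi_t$ are homotopic, as maps
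of pairs $U_{t_0}\to U_B$, to the inclusion. So they induce the same map from the
relative homology of $U_{t_0}$ to that of $U_t$. They therefore define the same
transport of rapid decay classes.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BE} S.~Bloch, H.~Esnault, {\em Homology for irregular connections},
J. Th\'eor. Nombres Bordeaux {\bf 16} (2004), 357--371.

\bibitem{DMSS} A.~Dimca, F.~Maaref, C.~Sabbah, M.~Saito, {\em Dwork cohomology and
algebraic $\cD$-modules}, Math. Ann. {\bf 318} (2000), 107--125.

\bibitem{DS} A.~Dimca, M.~Saito, {\em On the cohomology of a general fiber of a
polynomial map}, Compositio Math. {\bf 85} (1993), 299--309.

\bibitem{FJ} J.~Fres\'an, P.~Jossen, {\em Exponential motives}, book manuscript.

\bibitem{Gr} A.~Grothendieck, {\em On the de Rham cohomology of algebraic
varieties}, Publ. Math. IH\'ES {\bf 29} (1966), 95--103.

\bibitem{H05} M.~Hien, {\em Periods for rank 1 irregular singular connections on
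surfaces}, arXiv:math/0505474.

\bibitem{H07} M.~Hien, {\em Periods for irregular singular connections on
surfaces}, Math. Ann. {\bf 337} (2007), 631--669.

\bibitem{H09} M.~Hien, {\em Periods for flat algebraic connections}, Invent. Math.
{\bf 178} (2009), 1--22.

\bibitem{HR} M.~Hien, C.~Roucairol, {\em Integral representations for solutions of
exponential Gau\ss-Manin systems}, Bull. Soc. Math. France {\bf 136} (2008),
505--532. Statement numbers refer to arXiv:0704.1739.

\bibitem{HA} W.~V.~D.~Hodge, M.~F.~Atiyah, {\em Integrals of the second kind on an
algebraic variety}, Ann. of Math. {\bf 62} (1955), 56--91.

\bibitem{MH} S.-J.~Matsubara-Heo, {\em On the rapid decay homology of F.~Pham},
RIMS K\^oky\^uroku Bessatsu {\bf B75} (2019), 1--17.

\bibitem{Ph1} F.~Pham, {\em Singularit\'es des syst\`emes diff\'erentiels de
Gauss-Manin}, Progr. Math. {\bf 2}, Birkh\"auser, 1979.

\bibitem{Ph2} F.~Pham, {\em La descente des cols par les onglets de Lefschetz, avec
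vues sur Gauss-Manin}, Ast\'erisque {\bf 130} (1985), 11--47.

\bibitem{S96} C.~Sabbah, {\em On the comparison theorem for elementary irregular
$\cD$-modules}, Nagoya Math. J. {\bf 141} (1996), 107--124.

\bibitem{S10} C.~Sabbah, {\em On a twisted de Rham complex, II}, arXiv:1012.3818.

\bibitem{Se} J.-P.~Serre, {\em G\'eom\'etrie alg\'ebrique et g\'eom\'etrie
analytique}, Ann. Inst. Fourier {\bf 6} (1956), 1--42.

\bibitem{St} J.~Steenbrink, {\em Limits of Hodge structures}, Invent. Math.
{\bf 31} (1976), 229--257.

\bibitem{Wa} F.~W.~Warner, {\em Foundations of differentiable manifolds and Lie
groups}, Grad. Texts in Math. {\bf 94}, Springer, 1983.

\end{thebibliography}

\end{document}
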